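\documentclass[a4paper,11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\title{Small blocking sets give small kernels:\\ vertex cover with modulators to dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IS}{\textsc{independent set}\xspace}
\newcommand{\VC}{\textsc{vertex cover}\xspace}
\newcommand{\Conf}[2]{\textsc{Conf}_{#1}(#2)}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\ncontainment}{\ensuremath{\mathsf{NP\nsubseteq coNP/poly}}\xspace}
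\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}

\begin{document}

\maketitle

\begin{abstract}
We study which graph classes $\C$ give \VC a polynomial kernel when the parameter is the size of a modulator $X$ to $\C$. For classes closed under disjoint union, minimal blocking sets in $\C$ must have bounded size (unless \containment). Bougeret, Jansen, and Sau showed that this condition is sufficient for minor-closed classes, which are sparse. We prove that it is sufficient, for a randomized kernel, in every hereditary class of comparability graphs. If minimal blocking sets have size at most $b$, then instances compress to $\Oh(|X|^{b+3})$ bits, against a lower bound of $|X|^{b-o(1)}$. The proof uses no structural description of $\C$. It expresses the independence number as the corank of a matrix of power series, and shows that small blocking sets make the terms of degree above $b$ irrelevant.

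We extend the characterization to all hereditary classes of parity graphs and to all hereditary classes of bounded \emph{split-depth}. The latter include the classes of bounded bridge-depth and of bounded elimination distance to bipartite graphs, so one theorem now gives kernels for both. For modulators to $d$-quasi-bipartite graphs we obtain a compression to $\Oh(|X|^{d+7})$ bits, where the known lower bound has exponent $d+2$.
\end{abstract}

\section{Introduction}

The \VC problem has a kernel with twice as many vertices as the solution, but the solution is large even on a path. Much of the work on this problem therefore asks for kernels in terms of smaller parameters. The usual choice is to fix a graph class $\C$ on which the problem is easy, and to measure an instance $G$ by the size of a given \emph{modulator} to $\C$, that is, a vertex set $X$ with $G-X\in\C$. Polynomial kernels exist for forests~\cite{JB}, bipartite graphs~\cite{KW20}, pseudoforests~\cite{FS}, and graphs of bounded treedepth~\cite{BS}. They do not exist for graphs of treewidth two unless \containment~\cite{CLPPS}.

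Hols and Kratsch~\cite{HK} added the $d$-quasi-forests and the $d$-quasi-bipartite graphs, whose components are at most $d$ vertex deletions away from being acyclic or bipartite. Their proofs rest on \emph{blocking sets}, which are the vertex sets that meet all maximum independent sets. They showed that minimal blocking sets in these graphs have size at most $d+2$, and they ended with two questions. Is there one positive result behind all the known kernels? And does the size of minimal blocking sets determine the size of the best kernel?

Two later papers made the first question precise. Hols, Kratsch, and Pieterse~\cite{HKP} proved that bounded minimal blocking sets are necessary for a polynomial kernel whenever $\C$ is closed under disjoint union. Bougeret, Jansen, and Sau~\cite{BJS} proved that they are sufficient whenever $\C$ is minor-closed. They are not sufficient for arbitrary classes~\cite{HKP}, but the counterexample is not hereditary. Do bounded minimal blocking sets characterize polynomial kernels among hereditary classes?

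The existing methods say little about this when $\C$ is dense. A bound on blocking sets lets one discard components of $G-X$, but it does not obviously help to shrink a single component. For that step, the known kernels use a separate description of $\C$: after removing a few vertices, or a tree of bridges, a component falls apart into simpler ones. This already fails for complete tripartite graphs, whose minimal blocking sets have size three.

\subparagraph{Our work.}
We answer the question positively for all hereditary classes of comparability graphs (Section~\ref{sec:comp}). Comparability graphs include the bipartite graphs, cographs, and permutation graphs. They also include cliques and paths of triangles, so both sides of the characterization occur among them. When minimal blocking sets in $\C$ have size at most $b$, we give a randomized compression to $\Oh(|X|^{b+3})$ bits, and hence a randomized polynomial kernel. The exponent is within three of the lower bound for every such class that is closed under disjoint union.

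The proof uses the bound on blocking sets directly. By Dilworth's theorem, the independence number of a comparability graph is the corank of a generic matrix, and deleting a vertex amounts to switching on one diagonal entry. We multiply these entries by a formal variable $\eps$. The exponents in the Smith normal form of the resulting matrix then record how many further deletions it takes to lower the independence number once more. In a hereditary class this number is at most $b$. Consequently the rank is determined by a Schur complement taken modulo $\eps^{b+1}$. This truncation is a polynomial of degree $b$ in the choice of vertices from $X$, and we can afford to write down all of its coefficients after a random projection.

Other classes can be reduced to this case by letting a vertex have several copies (Section~\ref{sec:other}). We introduce the \emph{split-depth} of a graph, which counts the rounds of splitting along bipartite graphs that are needed to reach comparability graphs, and prove the characterization for all hereditary classes of bounded split-depth. Its positive part covers $d$-quasi-forests, $d$-quasi-bipartite graphs, bounded treedepth, bounded elimination distance to bipartite graphs, and bounded bridge-depth, and therefore all minor-closed classes that have a polynomial kernel. We then show that parity graphs with small blocking sets have bounded split-depth. This gives the characterization for all hereditary classes of parity graphs, and in particular of distance-hereditary graphs. Finally, for $d$-quasi-bipartite graphs we obtain the exponent $d+7$, which answers the second question of Hols and Kratsch for this class up to an additive constant.

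We do not settle the question for all hereditary classes, and our kernels are randomized, whereas those of~\cite{BJS} are deterministic.

\subparagraph{Related work.}
Compressing an instance into a small random matrix goes back to Kratsch and Wahlstr\"om~\cite{KW14}, who encoded the cuts between a set of terminals by a representation of a gammoid. This is the closest predecessor of Section~\ref{sec:comp}, and in essence it handles the bipartite case. The new difficulty is that the modulator can switch on an unbounded number of edges in the interior of the network. Wahlstr\"om~\cite{W13} compressed a determinant by eliminating its constant part, and Jansen and Pieterse~\cite{JP} used polynomials of low degree for sparsification. The matching formulation of Dilworth's theorem is due to Fulkerson~\cite{Ful}. The connection between Smith-type normal forms and weighted matchings is classical; see Murota~\cite{Mur}. Our contribution is the link between these exponents and blocking sets, and the compression that follows from it.

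Polynomial kernels are also known for parameters defined by the linear programming relaxation~\cite{KW20,Kra,HK,HKP}. The corresponding graph classes are not hereditary, and our results are incomparable with these. Koana and Kumabe~\cite{KK} recently derandomized the cut-covering lemma on which several of these kernels are based. Blocking sets have also been studied for other deletion problems~\cite{GS,GGH}.

\section{Preliminaries and notation}\label{sec:prelim}

\subparagraph{Graphs.}
Graphs are finite and simple, and $\alpha(H)$ is the independence number of $H$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. A set $Y\subseteq V(H)$ is a \emph{blocking set} if $\alpha(H-Y)<\alpha(H)$. We write $\beta(H)$ for the largest size of an inclusion-minimal blocking set, $\beta^*(H)$ for the maximum of $\beta$ over the induced subgraphs of $H$, and $\beta(\C)$ for the supremum of $\beta$ over a class $\C$. If $\C$ is hereditary and $H\in\C$, then $\beta^*(H)\le\beta(\C)$. A minimal blocking set always lies in one connected component. Since $\beta(K_q)=q$, every clique of $H$ has at most $\beta^*(H)$ vertices. Bipartite graphs satisfy $\beta\le2$~\cite{HK}.

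A \emph{comparability graph} is a graph whose edges are the comparable pairs of a strict partial order $\prec$. Such an order can be found in polynomial time if one exists. To \emph{substitute} a graph $M$ for a vertex $v$ is to replace $v$ by $M$ and join all of $M$ to the former neighbors of $v$. Comparability graphs are closed under induced subgraphs, disjoint union, and substitution~\cite{Gol}.

\subparagraph{Kernels.}
We state our algorithms for \IS, which is equivalent to \VC by complementing the solution. An instance $(G,X,k)$ asks whether $\alpha(G)\ge k$, and the parameter is $\ell=|X|$. Let $H=G-X$. Following Jansen and Bodlaender~\cite{JB}, the number of \emph{conflicts} of a set $S\subseteq X$ is $\Conf{H}{S}=\alpha(H)-\alpha(H-N(S))$. Thus
\begin{equation}\label{eq:alpha}
\alpha(G)=\alpha(H)+\max\{\,|S|-\Conf{H}{S} : S\subseteq X\text{ independent}\,\}.
\end{equation}

A \emph{compression} maps an instance in polynomial time to an equivalent instance of some fixed language, and a \emph{kernel} is a compression into the problem itself. A \emph{randomized} compression always maps yes-instances to yes-instances, and maps each no-instance to a no-instance with probability at least $\frac12$. A compression of polynomial size into a language in \NP gives a polynomial kernel: reduce the output to \VC and declare all vertices to be in the modulator. We use the following lower bound.

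\begin{proposition}[\cite{HKP,DvM}]\label{prop:lower}
Let $\C$ be closed under disjoint union and contain a graph with a minimal blocking set of size $b\ge2$. Unless \containment, \VC parameterized by a modulator $X$ to $\C$ has no deterministic or randomized compression to $\Oh(|X|^{b-\eta})$ bits, for any $\eta>0$.
\end{proposition}

This is stated for kernels in~\cite[Theorem~1]{HKP}. The proof there is a parameter-preserving reduction from vertex cover in $b$-uniform hypergraphs. The lower bound of Dell and van Melkebeek~\cite{DvM} for that problem holds for any target language and for co-nondeterministic algorithms, which gives the form above.

\subparagraph{Matrices of power series.}
Let $\F$ be a field and let $C$ be a matrix over the ring $\F[[\eps]]$ of formal power series. The \emph{order} of a nonzero series is the least exponent that occurs in it. Let $\delta_t(C)$ be the least order of a nonzero $t\times t$ minor of $C$, with $\delta_0(C)=0$. Multiplying on both sides by invertible matrices over $\F[[\eps]]$ brings $C$ into \emph{Smith normal form}: a diagonal matrix whose nonzero entries are $\eps^{e_1},\dots,\eps^{e_\rho}$, where $\rho$ is the rank of $C$ and $e_1\le\dots\le e_\rho$. These \emph{exponents} are unique and satisfy $e_t=\delta_t(C)-\delta_{t-1}(C)$. We write $\rk_b(C)$ for the number of exponents that are at most $b$.

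\begin{lemma}\label{lem:trunc}
The number $\rk_b(C)$ depends only on $C$ modulo $\eps^{b+1}$, and can be computed from it with polynomially many field operations.
\end{lemma}

\begin{proof}
For each $j$, the matrix $C$ acts as an $\F$-linear map on vectors with entries in $\F[\eps]/(\eps^j)$. By the normal form, this map has rank $\tau_j=\sum_i\max(0,j-e_i)$ over $\F$. Hence $\rk_b(C)=\tau_{b+1}-\tau_b$, and both terms can be found by Gaussian elimination.
\end{proof}

\section{Vertex Cover parameterized by a modulator to a comparability graph}\label{sec:comp}

Throughout this section, $b\ge1$ is a constant and $H=G-X$ is a comparability graph on $n\ge1$ vertices with order $\prec$ and $\beta^*(H)\le b$. By~\eqref{eq:alpha}, all we need to know about $H$ is its independence number and its conflicts, and conflicts beyond $\ell$ do not matter. Our aim is to store these exponentially many numbers in polynomial space.

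\begin{theorem}\label{thm:sketch}
There is a randomized algorithm that, given $G$, $X$, and an integer $m\ge1$, runs in time polynomial in $|V(G)|+m$ and outputs a string of $\Oh(\ell^{b+2}(\ell+m+\log n))$ bits. From this string and a set $S\subseteq X$ one can compute in polynomial time a number $g(S)$ such that
\[
g(S)\le\min(\Conf{H}{S},\ell).
\]
With probability at least $1-2^{-m}$, equality holds for all $S\subseteq X$ simultaneously.
\end{theorem}

We begin by translating vertex deletions into edge insertions. For $Y\subseteq V(H)$, let $B_Y$ be the bipartite graph with two vertices $v^-,v^+$ for each $v\in V(H)$, an edge $u^-v^+$ whenever $u\prec v$, and an edge $y^-y^+$ for each $y\in Y$. We call edges of the last kind \emph{loops}. For $Y=\emptyset$ the next lemma is Fulkerson's~\cite{Ful}.

\begin{lemma}\label{lem:matching}
A maximum matching in $B_Y$ has size $n-\alpha(H-Y)$.
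\end{lemma}

\begin{proof}
By K\H{o}nig's theorem it suffices to determine the vertex cover number of $B_Y$. Given a vertex cover, the vertices of $H$ that have neither copy in it form an independent set that avoids $Y$. So every vertex cover has size at least $n-\alpha(H-Y)$.

Conversely, let $I$ be a maximum independent set of $H-Y$, and let $U$ be the set of vertices $v$ with $w\prec v$ for some $w\in I$. Then $U\cap I=\emptyset$. Take $v^+$ for all $v\in U$ and $v^-$ for all $v\notin U\cup I$, which gives $n-|I|$ vertices. If $u\prec v$ and $u^-$ was not taken, then $u\in U\cup I$, so $v\in U$ by transitivity. Every loop is covered because $Y\cap I=\emptyset$.
\end{proof}

Put $r=n-\alpha(H)$. For $S\subseteq X$ let $Y_S=N(S)\cap V(H)$, and for $0\le t\le\Conf{H}{S}$ define
\[
c_S(t)=\min\{\,|Z| : Z\subseteq Y_S,\ \alpha(H-Z)\le\alpha(H)-t\,\}.
\]
By Lemma~\ref{lem:matching}, the maximum matchings of $B_{Y_S}$ have size $r+\Conf{H}{S}$, and $c_S(t)$ is the least number of loops in a matching of size $r+t$. The following lemma is the only place in the proof of Theorem~\ref{thm:sketch} where we use blocking sets.

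\begin{lemma}\label{lem:increment}
For $1\le t\le\Conf{H}{S}$ we have $c_S(t)-c_S(t-1)\le b$.
\end{lemma}

\begin{proof}
Let $Z$ attain $c_S(t-1)$. If $\alpha(H-Z)\le\alpha(H)-t$, we are done. Otherwise $\alpha(H-Z)=\alpha(H)-t+1>\alpha(H-Y_S)$, so $Y_S\setminus Z$ is a blocking set of $H-Z$. It contains a minimal blocking set $Z'$ of $H-Z$, and $|Z'|\le\beta^*(H)\le b$. The set $Z\cup Z'$ shows that $c_S(t)\le|Z|+b$.
\end{proof}

Next we realize the numbers $c_S(t)$ as orders of minors. Let $q$ be the least power of two with $q\ge2^{\ell+m}(\ell+1)(n+2\ell)$, and let $\F$ be the field with $q$ elements, which can be constructed in polynomial time~\cite{Sho}. All random entries below are independent and uniform in $\F$. We use square matrices with rows and columns indexed by $V(H)$. The matrix $A$ has a random entry in position $(u,v)$ if $u\prec v$, and zeros elsewhere. For $x\in X$, the diagonal matrix $D_x$ has a random entry in position $(v,v)$ if $v$ is adjacent to $x$, and zeros elsewhere. Set
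\[
M_S=A+\eps\sum_{x\in S}D_x
\qquad\text{and}\qquad
f(S)=\min(\Conf{H}{S},\ell).
\]

\begin{lemma}\label{lem:orders}
The rank of $M_S$ is always at most $r+\Conf{H}{S}$. With probability at least $1-2^\ell(\ell+1)n/q$, we have $\delta_{r+t}(M_S)=c_S(t)$ for all $S\subseteq X$ and all $0\le t\le f(S)$.
\end{lemma}

\begin{proof}
Expand a minor of size $r+t$ as a sum over permutations. Each nonzero term corresponds to a matching of size $r+t$ in $B_{Y_S}$, and its order is the number of loops in that matching. This proves the bound on the rank and shows that every nonzero minor of size $r+t$ has order at least $c_S(t)$.

Now fix $S$ and $t$, take a matching of size $r+t$ with exactly $c_S(t)$ loops, and consider the minor on the rows and columns that it covers. The coefficient of $\eps^{c_S(t)}$ in this minor is a polynomial of degree at most $n$ in the random entries. It is not the zero polynomial, because different positions of $M_S$ involve disjoint sets of variables, so that terms of different matchings cannot cancel. By the Schwartz--Zippel lemma it vanishes with probability at most $n/q$. There are at most $2^\ell(\ell+1)$ pairs $(S,t)$.
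\end{proof}

The case $S=\emptyset$ says that $A$ has rank $r$, and the algorithm can check this. If the check fails, it outputs a fixed string that stands for $g\equiv0$. Otherwise it computes invertible matrices $U,W$ over $\F$ that move the rank of $A$ into the upper left corner, and writes
\[
UAW=\begin{pmatrix}I_r&0\\0&0\end{pmatrix},\qquad
UD_xW=\begin{pmatrix}P_x&Q_x\\R_x&T_x\end{pmatrix}.
\]
Let $P_S=\sum_{x\in S}P_x$, and define $Q_S$, $R_S$, $T_S$ likewise. The upper left block $I_r+\eps P_S$ of $UM_SW$ is invertible over $\F[[\eps]]$. Block elimination therefore turns $M_S$ into the block diagonal matrix with blocks $I_r$ and
\begin{equation}\label{eq:schur}
C_S=\eps T_S-\eps^2R_S(I_r+\eps P_S)^{-1}Q_S
=\eps T_S+\sum_{j\ge2}(-1)^{j-1}\eps^jR_SP_S^{\,j-2}Q_S .
\end{equation}
The exponents of $M_S$ consist of $r$ zeros followed by the exponents of $C_S$. In particular, $C_S$ has rank at most $\Conf{H}{S}$, and $\delta_t(C_S)=\delta_{r+t}(M_S)$.

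The matrix $C_S$ still has $\alpha(H)$ rows and columns. To shrink it, choose a random $\ell\times\alpha(H)$ matrix $\Gamma$ and a random $\alpha(H)\times\ell$ matrix $\Delta$ over $\F$, and put $K_S=\Gamma C_S\Delta$. The rank of $K_S$ is always at most $f(S)$.

\begin{lemma}\label{lem:project}
Fix $A$ and the matrices $D_x$ so that the equalities of Lemma~\ref{lem:orders} hold. With probability at least $1-2^\ell\ell\cdot2\ell/q$, we have $\delta_t(K_S)=c_S(t)$ for all $S\subseteq X$ and all $0\le t\le f(S)$.
\end{lemma}

\begin{proof}
Fix $S$ and $1\le t\le f(S)$; we know that $\delta_t(C_S)=c_S(t)$. By the Cauchy--Binet formula, each $t\times t$ minor of $K_S$ is an $\F$-linear combination of $t\times t$ minors of $C_S$, so none of them has smaller order. Consider the coefficient of $\eps^{c_S(t)}$ in the upper left $t\times t$ minor of $K_S$. It is a polynomial of degree at most $2\ell$ in the entries of $\Gamma$ and $\Delta$. It is nonzero when $\Gamma$ and $\Delta$ are $0/1$ matrices that select a minor of $C_S$ of order $c_S(t)$. Hence it vanishes with probability at most $2\ell/q$, and a union bound finishes the proof.
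\end{proof}

We can now describe the string and how to read it.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
For every sequence $(x_1,\dots,x_j)\in X^j$ with $1\le j\le b$, we compute the $\ell\times\ell$ matrix
\[
K[x_1,\dots,x_j]=
\begin{cases}
\Gamma\,T_{x_1}\Delta & \text{if } j=1,\\
(-1)^{j-1}\,\Gamma R_{x_1}P_{x_2}\cdots P_{x_{j-1}}Q_{x_j}\Delta & \text{if } j\ge2.
\end{cases}
\]
The output consists of these matrices and a description of $\F$. There are at most $b\ell^b$ matrices, and each entry takes $\log q=\Oh(\ell+m+\log n)$ bits. Expanding the products in~\eqref{eq:schur} gives
\[
K_S\equiv\sum_{j=1}^{b}\eps^j\sum_{(x_1,\dots,x_j)\in S^j}K[x_1,\dots,x_j]\pmod{\eps^{b+1}}.
\]
So by Lemma~\ref{lem:trunc} we can compute $g(S):=\rk_b(K_S)$ from the output. This number is at most the rank of $K_S$, and hence at most $f(S)$.

By the choice of $q$, the equalities of Lemmas~\ref{lem:orders} and~\ref{lem:project} all hold with probability at least $1-2^{-m}$. In that case $K_S$ has rank exactly $f(S)$, and its exponents are the differences $c_S(t)-c_S(t-1)$ for $1\le t\le f(S)$. By Lemma~\ref{lem:increment} they are all at most $b$, so $g(S)=f(S)$.
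\end{proof}

The kernel follows by adding the graph on the modulator.

\begin{theorem}\label{thm:comp}
Let $\C$ be a hereditary class of comparability graphs with $\beta(\C)\le b$. Then \VC parameterized by a modulator $X$ to $\C$ has a randomized compression to $\Oh(|X|^{b+3})$ bits and a randomized polynomial kernel.
\end{theorem}

\begin{proof}
Let $(G,X,k)$ be the corresponding instance of \IS. If $n\ge2^\ell$, we evaluate~\eqref{eq:alpha} for all $S$ by Lemma~\ref{lem:matching}, which takes polynomial time. So assume $\log n<\ell$, and let $k'=k-\alpha(H)$. The answer is yes if $k'\le0$ and no if $k'>\ell$. In the remaining case $1\le k'\le\ell$, we have $|S|-\Conf{H}{S}\ge k'$ if and only if $|S|-f(S)\ge k'$.

We output $G[X]$, the number $k'$, and the string of Theorem~\ref{thm:sketch} for $m=1$. The new question is whether some independent set $S\subseteq X$ satisfies $|S|-g(S)\ge k'$. This defines a language in \NP, and the output has $\Oh(\ell^{b+3})$ bits. Since $g\le f$ always holds, yes-instances are preserved. Since $g=f$ with probability at least $\frac12$, so are no-instances with that probability.
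\end{proof}

Together with Proposition~\ref{prop:lower} we get the characterization.

\begin{corollary}\label{cor:comp}
Assume \ncontainment, and let $\C$ be a hereditary class of comparability graphs that is closed under disjoint union. Then \VC parameterized by a modulator to $\C$ has a randomized polynomial kernel if and only if $b=\beta(\C)$ is finite. If $2\le b<\infty$, the optimal exponent of a randomized compression lies between $b$ and $b+3$.
\end{corollary}

We give two examples. The first is the class of cographs with clique number at most $b$. A minimal blocking set in a complete join is the union of at most one minimal blocking set from each side, so this class has $\beta\le b$ by induction.

For the second, take a bipartite graph with sides $V_1,V_2$ in which each vertex of $V_1$ has at most $s$ non-neighbors in $V_2$. For any set of edges $uw$ with $u\in V_1$, add a new vertex $y$ adjacent to $u$ and $w$, and order it by $u\prec y\prec w$. These comparability graphs have $\beta^*\le s+4$. Indeed, let $Y$ be a minimal blocking set in an induced subgraph and fix a maximum matching of $B_\emptyset$. By Lemma~\ref{lem:matching} there is an augmenting path in $B_Y$, and every such path uses all loops. Traverse one from its end in $\{v^-:v\in V(H)\}$. A loop that is not its first or last edge belongs to an added vertex $y_i$ and is passed as $w_i^+y_i^-y_i^+u_i^-$; number these loops in order. An edge $u_1^-w_i^+$ with $i\ge3$ would skip the loop of $y_2$, so there are at most $s+2$ of them.

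Both examples contain graphs of large treewidth that are far from bipartite: the complete tripartite graphs, and $K_{n,n}$ with a triangle on each edge of a perfect matching.

\section{Two other families of graph classes}\label{sec:other}

In this section we transfer Theorem~\ref{thm:comp} to graphs that need not be comparability graphs, first to graphs of bounded split-depth and then to parity graphs. The reduction replaces $G-X$ by a comparability graph with the same independent sets, in which a vertex may have several copies.

\begin{definition}[Lift]
A \emph{lift} of a graph $H$ is a comparability graph $L$ with a map $\pi\colon V(L)\to V(H)$ such that distinct non-adjacent vertices have distinct non-adjacent images, and every independent set of $H$ is the image of an independent set of $L$.
\end{definition}

A lift satisfies $\alpha(L)=\alpha(H)$, and $L-\pi^{-1}(Y)$ is a lift of $H-Y$ for every $Y$. Suppose we replace $H=G-X$ by $L$ and join each $x\in X$ to the preimages of its neighbors. Then all conflicts stay the same, and by~\eqref{eq:alpha} so does $\alpha(G)$. It therefore suffices to compute lifts with bounded $\beta^*$. We build them along the following decomposition.

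\begin{definition}[Split-depth]
A \emph{bipartite split} of $H$ consists of a bipartite graph $B$, a partition $(V_i)_{i\in V(B)}$ of $V(H)$ into at least two nonempty parts, and sets $F_i\subseteq V_i$, such that for $i\ne j$, vertices $u\in V_i$ and $v\in V_j$ are adjacent if and only if $u\in F_i$, $v\in F_j$, and $ij\in E(B)$.

Comparability graphs have \emph{split-depth} $0$. For $d\ge1$, a graph has split-depth at most $d$ if each of its components is a comparability graph or has a bipartite split whose parts induce graphs of split-depth at most $d-1$.
\end{definition}

Restricting a bipartite split to an induced subgraph gives a bipartite split or a single part. By induction, split-depth does not increase when we pass to an induced subgraph. For the same reason, any graph, connected or not, that has a bipartite split into parts of split-depth at most $d-1$ has split-depth at most $d$.

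Separating one vertex from all others is a bipartite split. So split-depth is at most the elimination distance to comparability graphs, and it is at most $d$ for $d$-quasi-bipartite graphs. A connected graph of bridge-depth $d$ contains a tree $B$ of bridges such that deleting $V(B)$ leaves bridge-depth at most $d-1$~\cite{BJS}. If $B$ has an edge, the components that remain after deleting $E(B)$ form a bipartite split, with $F_i=\{i\}$. One more round separates $i$ from its part. Hence the split-depth is at most $2d$. All these classes have bounded $\beta$~\cite{HK,HKP,BJS} when the comparability graphs at the bottom are bipartite.

The next two lemmas show that one round of splitting at most doubles the blocking sets of a lift.

\begin{lemma}\label{lem:subst}
Let $L$ arise from a bipartite graph $B$ by substituting for each vertex $i$ a graph $M_i$ with $\beta^*(M_i)\le c$. Then $\beta^*(L)\le2c$.
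\end{lemma}

\begin{proof}
Induced subgraphs of $L$ have the same form, so it suffices to bound $\beta(L)$, and we may assume that no $M_i$ is empty. Give $i$ the weight $\alpha(M_i)$. The maximum independent sets of $L$ are obtained by choosing a maximum weight independent set $J$ of $B$ and a maximum independent set of $M_i$ for each $i\in J$.

Let $Y$ be a blocking set of $L$. Say that $i$ is \emph{hit} if $Y\cap V(M_i)$ is a blocking set of $M_i$. Then every $J$ of maximum weight contains a hit vertex. Let $B'$ be the bipartite graph obtained from $B$ by replacing each $i$ with $\alpha(M_i)$ non-adjacent copies. The copies of hit vertices form a blocking set of $B'$. Since $\beta(B')\le2$, there are hit vertices $i,j$, possibly equal, such that every $J$ of maximum weight contains one of them. Choose minimal blocking sets of $M_i$ and $M_j$ inside $Y$. Their union is a blocking set of $L$ of size at most $2c$.
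\end{proof}

\begin{lemma}\label{lem:lift}
Given a bipartite split of $H$ and lifts $(L_i,\pi_i)$ of its parts with $\beta^*(L_i)\le c$, we can construct in polynomial time a lift $L$ of $H$ with $\beta^*(L)\le2c$ and at most $2\sum_i|V(L_i)|$ vertices.
\end{lemma}

\begin{proof}
Attach a new pendant vertex $i'$ to each vertex $i$ of $B$. In this bipartite graph, substitute $L_i$ for $i$ and a copy of $L_i-\pi_i^{-1}(F_i)$ for $i'$. The result $L$ is a comparability graph, and $\beta^*(L)\le2c$ by Lemma~\ref{lem:subst}. Let $\pi$ agree with $\pi_i$ on both substituted graphs.

Consider two distinct non-adjacent vertices of $L$. If they are mapped into the same part $V_i$, they lie in the same substituted graph, because $i$ and $i'$ are adjacent. Their images are then distinct and non-adjacent. If they are mapped into different parts $V_i,V_j$ and had adjacent images, then these images would lie in $F_i$ and $F_j$ with $ij\in E(B)$. The two vertices would belong to the graphs substituted for $i$ and $j$, and so be adjacent.

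Now let $I$ be an independent set of $H$. Lift $I\cap V_i$ into the graph substituted for $i$ if $I$ meets $F_i$, and into the graph substituted for $i'$ otherwise. The indices $i$ for which $I$ meets $F_i$ are independent in $B$, so the lifted set is independent.
\end{proof}

It remains to find suitable splits, for which we use Cunningham's decomposition. A \emph{split} is a bipartition of the vertices into nonempty sets such that the edges between them form a complete bipartite graph. In a tree $T$, a \emph{branch} at an inner node $t$ is the set of leaves of $T$ in one component of $T-t$.

\begin{proposition}[\cite{Cun}; see also \cite{GP}]\label{prop:tree}
For a connected graph $H$ on at least three vertices, one can compute in polynomial time a tree $T$ with leaf set $V(H)$ and, for every inner node $t$, a connected graph $H_t$ whose vertices are the (at least three) branches at $t$, with the following properties.
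\begin{enumerate}
\item[(1)] Two vertices $u,v$ are adjacent in $H$ if and only if, at every inner node $t$ on the path from $u$ to $v$, the branches containing $u$ and $v$ are adjacent in $H_t$.
\item[(2)] Every split of $H$ is a bipartition of the branches at some inner node $t$, such that one side is a single branch or $H_t$ is a clique or a star.
\end{enumerate}
\end{proposition}

We call $T$ the \emph{split tree}, and call $t$ a \emph{clique node} or \emph{bipartite node} according to $H_t$. The \emph{frontier} of a branch $Z$ at $t$ consists of those $v\in Z$ for which, at each inner node strictly between $v$ and $t$, the branches leading to $v$ and to $t$ are adjacent. It is nonempty because all the graphs $H_s$ are connected. By~(1), vertices from different branches at $t$ are adjacent exactly when both lie in their frontiers and the branches are adjacent in $H_t$. Thus one frontier vertex from each branch induces a copy of $H_t$, and the branches at a bipartite node form a bipartite split.

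We can also contract an edge $st$ between inner nodes. Delete from $H_s$ and $H_t$ the two branches that lead to the other node, and join their neighborhoods completely. This preserves~(1). It also preserves bipartiteness, as we may color the two deleted branches differently. Hence the branches that leave any subtree of bipartite nodes form a bipartite split.

\begin{lemma}\label{lem:list}
Let $b$ be fixed, and let $H$ be a connected graph on at least three vertices with clique number at most $b$. In polynomial time we can list bipartite splits of $H$ such that the partition of every bipartite split of $H$ is refined by one in the list.
\end{lemma}

\begin{proof}
We list the bipartition given by each edge of $T$, all bipartitions of the branches at each clique node, and, for each maximal subtree of bipartite nodes, the branches that leave it. A clique node has at most $b$ branches, so the list has polynomial length.

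Let $(V_i)_{i\in V(B)}$ be any bipartite split. Call an inner node \emph{central} if no part contains all but at most one of its branches. Suppose first that no node is central. Let each inner node point along its one branch that is not contained in such a part, and let each leaf point to its neighbor. Some edge of $T$ is then chosen from both ends. Each of its two sides lies within a part, so the partition is in the list.

Now let $t$ be central. Each part $V_i$ is one side of a split, so by~(2) it is a union of branches at some node $s$. If $s\ne t$, then $V_i$ does not include the branch at $s$ that leads to $t$, since $t$ is central. So each part lies within one branch at $t$ or is a union of branches at $t$. By~(2) and centrality, a union of two or more branches can occur only if $H_t$ is a clique or a star.

Choose one frontier vertex from each branch at $t$. If $H_t$ is neither a clique nor a star, these vertices lie in different parts, so $H_t$ is a subgraph of $B$ and $t$ is bipartite. A star is bipartite as well. If $H_t$ is a clique, the chosen vertices lie in at most two parts, because $B$ has no triangle. One of these parts contains two of them and is therefore a union of branches. As $t$ is central, this part misses at least two branches, so the other part is the union of the remaining branches. Again the partition is in the list.

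We may thus assume that all central nodes are bipartite. Let $T'$ be the maximal subtree of bipartite nodes that contains $t$, and let $s$ be an inner node adjacent to $T'$. Then $s$ is not central, so some part contains all but one of its branches. The exception is the branch leading to $T'$, since otherwise $t$ would not be central. Hence every branch that leaves $T'$ lies within a part.
\end{proof}

\begin{theorem}\label{thm:depth}
Let $\C$ be a hereditary class of graphs of split-depth at most $d$ with $\beta(\C)\le b$. Then \VC parameterized by a modulator $X$ to $\C$ has a randomized compression to $\Oh(|X|^{2^db+3})$ bits and a randomized polynomial kernel.
\end{theorem}

\begin{proof}
We compute a lift of $H=G-X$ recursively, one component at a time. A comparability graph is its own lift. For any other component, we fail if $d=0$. Otherwise we try each split in the list of Lemma~\ref{lem:list} and recurse on its parts with $d-1$ in place of $d$. As soon as all parts of one split succeed, we apply Lemma~\ref{lem:lift}. Refining a partition does not increase the split-depth of its parts, so the procedure succeeds on every graph of split-depth at most $d$. It takes polynomial time for fixed $b$ and $d$.

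The comparability graphs at the bottom of the recursion are induced subgraphs of $H$, so they have $\beta^*\le b$. The resulting lift $L$ therefore has $\beta^*(L)\le2^db$ and at most $2^d|V(H)|$ vertices. We replace $H$ by $L$ and apply Theorem~\ref{thm:comp} to the class of comparability graphs with $\beta^*\le2^db$.
\end{proof}

We turn to \emph{parity graphs}, in which any two induced paths with the same ends have lengths of the same parity. They include all bipartite and all distance-hereditary graphs. Cicerone and Di Stefano~\cite{CD} showed that in the split tree of a connected parity graph, every inner node is a clique node or a bipartite node. We prove that many clique nodes on one path force a large blocking set. The obstruction is a path of triangles, as in~\cite{FS,BJS}.

\begin{lemma}\label{lem:cliques}
Let $H$ be connected with $\beta^*(H)\le b$. Every path in its split tree contains at most $2b^2$ clique nodes.
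\end{lemma}

\begin{proof}
We may assume that the path joins two leaves $x$ and $y$. Call an inner node $t$ on it \emph{open} if the branches containing $x$ and $y$ are adjacent in $H_t$. At each inner node of the path that is not open, take a shortest path in $H_t$ between these two branches, and choose a frontier vertex from each of its interior branches. By~(1), the chosen vertices form, in order and together with $x$ and $y$, an induced path $P$ of $H$. Each maximal run of open nodes lies between two consecutive vertices of $P$, and so corresponds to its own edge of $P$.

Clique nodes are open. For each clique node on the path, choose a frontier vertex from a branch that contains neither $x$ nor $y$, and call it a \emph{tip}. By~(1), the neighbors of a tip on $P$ are exactly the ends of the edge of its run, and two tips are adjacent exactly when they come from the same run. So each run contains at most $b$ clique nodes.

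Suppose that $p\ge1$ runs contain a clique node, and keep one tip for each. At least $p/2$ of the corresponding edges have positions of the same parity along $P$; keep only their tips. These edges are among the edges $u_iv_i$ of a subpath $u_1v_1u_2v_2\cdots u_hv_h$. Let $H'$ be induced by this subpath and the kept tips, and let $Y$ consist of these tips, $u_1$, and $v_h$. The vertices of $H'$ can be partitioned into $h$ cliques, so $\alpha(H')=h$. The graph $H'-Y$ is a path on $2h-2$ vertices, so $Y$ is a blocking set. Each vertex of $Y$ is the only vertex of $Y$ in one of the maximum independent sets
\[
\{u_1,\dots,u_h\},\qquad\{v_1,\dots,v_h\},\qquad\{v_1,\dots,v_{i-1},w,u_{i+1},\dots,u_h\},
\]
where $w$ is the tip on $u_iv_i$. Hence $Y$ is minimal, and $p\le2b$.
\end{proof}

\begin{lemma}\label{lem:parity}
A parity graph $H$ with $\beta^*(H)\le b$ has split-depth at most $2b^3+1$.
\end{lemma}

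\begin{proof}
We may assume that $H$ is connected and has at least three vertices. Root its split tree at an inner node. For a node $t$, let $h(t)$ be the largest number of clique nodes on a path from $t$ down to a leaf. We show by induction from the leaves that the vertices below $t$ induce a graph of split-depth at most $b\,h(t)+1$, and at most $b\,h(t)$ if $t$ is a clique node or a leaf.

This is clear for leaves. If $t$ is a clique node, we separate its at most $b$ children one at a time, each by a bipartite split with two parts. This gives split-depth at most $(b-1)+b(h(t)-1)+1=b\,h(t)$. If $t$ is bipartite, take the maximal subtree of bipartite nodes with root $t$. The branches that leave it downwards form a bipartite split, and each of them starts at a clique node or a leaf. This gives split-depth at most $b\,h(t)+1$. At the root we have $h\le2b^2$ by Lemma~\ref{lem:cliques}.
\end{proof}

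Theorem~\ref{thm:depth}, Lemma~\ref{lem:parity}, and Proposition~\ref{prop:lower} now give the following.

\begin{theorem}\label{thm:dichotomy}
Assume \ncontainment. Let $\C$ be a hereditary class that is closed under disjoint union, and suppose that $\C$ has bounded split-depth or consists of parity graphs. Then \VC parameterized by a modulator to $\C$ has a randomized polynomial kernel if and only if $\beta(\C)$ is finite.
\end{theorem}

For $d$-quasi-bipartite graphs, the exponent in Theorem~\ref{thm:depth} is far above the lower bound $d+2$. The kernel of~\cite{HK} applies a polynomial kernel to an odd cycle transversal of size about $d|X|^{d+3}$, which multiplies the exponent by a constant. Since Theorem~\ref{thm:sketch} preserves each conflict value, and not only the answer, we can instead apply it to each component separately.

\begin{corollary}
For fixed $d$, \VC parameterized by a modulator $X$ to a $d$-quasi-bipartite graph has a randomized compression to $\Oh(|X|^{d+7})$ bits.
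\end{corollary}

\begin{proof}
For a hereditary class with $\beta\le b$ on which \VC is solvable in polynomial time, one can reduce to an equivalent instance with the same modulator in which $G-X$ is in the class and has $\Oh(\ell^b)$ components~\cite[Theorem~3]{HKP}. Here $b=d+2$~\cite{HK}. As in the proof of Theorem~\ref{thm:comp}, we may then assume that $\log n<\ell$ and that $k'=k-\alpha(G-X)$ lies between $1$ and $\ell$.

For each component $C$, find an odd cycle transversal $Z$ of size at most $d$. For an independent set $J\subseteq Z$, the graph $C_J=C-Z-N(J)$ is bipartite. Put $o_J=\alpha(C)-|J|-\alpha(C_J)\ge0$. Then
\[
\Conf{C}{S}=\min\{\,o_J+\Conf{C_J}{S} : J\subseteq Z\text{ independent},\ N(J)\cap S=\emptyset\,\}.
\]
For each of the $\Oh(\ell^{d+2})$ pairs $(C,J)$ we store $\min(o_J,\ell)$, the set $N(J)\cap X$, and, if $C_J$ is nonempty, the string of Theorem~\ref{thm:sketch} for $C_J$ with $b=2$. We choose $m=\Oh(\log\ell)$ so that all strings are correct with probability at least $\frac12$. Each string has $\Oh(\ell^5)$ bits. Conflicts add up over components, and capping a term at $\ell$ does not affect whether $|S|-\Conf{G-X}{S}\ge k'$. Together with $G[X]$ and $k'$, the stored data therefore determine the answer. Errors can only lower the computed conflicts, so yes-instances are always preserved.
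\end{proof}

\section{Conclusion}

We have shown that bounded minimal blocking sets characterize randomized polynomial kernels for \VC among the hereditary, union-closed classes of comparability graphs, of parity graphs, and of bounded split-depth. For comparability graphs they also determine the exponent of the best compression up to an additive three. The argument turns a bound on blocking sets into a bound on the degree of a polynomial, and so it does not need to know why the blocking sets are small.

Heredity cannot be dropped, even for comparability graphs. Given a comparability graph $H=G-X$, join it completely to an independent set $J$ of size $\alpha(H)+1$. The result has a unique maximum independent set, so its minimal blocking sets have size one. Adding $|X|+2$ modulator vertices that are adjacent only to $J$ gives a graph with independence number $\alpha(G)+|X|+2$. Thus modulators to disjoint unions of such joins are as hard to compress as modulators to arbitrary comparability graphs.

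The main question that remains is whether bounded minimal blocking sets suffice for every hereditary class. By Section~\ref{sec:other}, it would be enough to compute lifts with small blocking sets, but we do not know for which classes these exist. Perfect graphs are a natural next case. It would also be interesting to derandomize Theorem~\ref{thm:comp}, perhaps with the methods of~\cite{KK}, and to close the gap between the exponents $b$ and $b+3$.

\begin{thebibliography}{99}

\bibitem{BJS} M.~Bougeret, B.~M.~P. Jansen, and I.~Sau. Bridge-depth characterizes which minor-closed structural parameterizations of vertex cover admit a polynomial kernel. \emph{SIAM J. Discrete Math.}, 36(4), 2022. arXiv:2004.12865.

\bibitem{BS} M.~Bougeret and I.~Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? \emph{Algorithmica}, 81(10), 2019.

\bibitem{CD} S.~Cicerone and G.~Di~Stefano. On the extension of bipartite to parity graphs. \emph{Discrete Appl. Math.}, 95, 1999.

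\bibitem{Cun} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods}, 3(2), 1982.

\bibitem{CLPPS} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. On the hardness of losing width. \emph{Theory Comput. Syst.}, 54(1), 2014.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.

\bibitem{FS} F.~V. Fomin and T.~J.~F. Str{\o}mme. Vertex cover structural parameterization revisited. In \emph{WG 2016}.

\bibitem{Ful} D.~R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proc. Amer. Math. Soc.}, 7, 1956.

\bibitem{GGH} A.~Ghazy, J.~Greilhuber, and T.~A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal{F}$-minor deletion. arXiv:2610.18719, 2026.

\bibitem{GP} E.~Gioan and C.~Paul. Split decomposition and graph-labelled trees: Characterizations and fully dynamic algorithms for totally decomposable graphs. \emph{Discrete Appl. Math.}, 160(6), 2012.

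\bibitem{Gol} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press, 1980.

\bibitem{GS} J.~Greilhuber and R.~Sharma. A dividing line for structural kernelization of component order connectivity via distance to bounded pathwidth. arXiv:2603.22240, 2026.

\bibitem{HK} E.-M.~C. Hols and S.~Kratsch. Smaller parameters for vertex cover kernelization. In \emph{IPEC 2017}. arXiv:1711.04604.

\bibitem{HKP} E.-M.~C. Hols, S.~Kratsch, and A.~Pieterse. Elimination distances, blocking sets, and kernels for vertex cover. In \emph{STACS 2020}. Theorem numbers refer to arXiv:1905.03631.

\bibitem{JB} B.~M.~P. Jansen and H.~L. Bodlaender. Vertex cover kernelization revisited: Upper and lower bounds for a refined parameter. \emph{Theory Comput. Syst.}, 53(2), 2013.

\bibitem{JP} B.~M.~P. Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory}, 11(4), 2019.

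\bibitem{KK} T.~Koana and S.~Kumabe. A deterministic polynomial kernel for odd cycle transversal. arXiv:2609.29141, 2026.

\bibitem{Kra} S.~Kratsch. A randomized polynomial kernelization for vertex cover with a smaller parameter. \emph{SIAM J. Discrete Math.}, 32(3), 2018.

\bibitem{KW14} S.~Kratsch and M.~Wahlstr\"om. Compression via matroids: A randomized polynomial kernel for odd cycle transversal. \emph{ACM Trans. Algorithms}, 10(4), 2014.

\bibitem{KW20} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J. ACM}, 67(3), 2020.

\bibitem{Mur} K.~Murota. \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.

\bibitem{Sho} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

\bibitem{W13} M.~Wahlstr\"om. Abusing the Tutte matrix: An algebraic instance compression for the $K$-set-cycle problem. In \emph{STACS 2013}.

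\end{thebibliography}

\end{document}
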